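\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\F{\mathbb F}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cX{\mathcal X}

\begin{document}
\title[Prime degree quotients of the Hermitian curve]
{On the prime degree quotients of the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Math. Subj. Class.: Primary 11G20, Secondary 14H37}

\begin{abstract}
We give a short proof of the classification, due to Cossidente,
Korchm\'aros and Torres, of the curves that are Galois covered in prime
degree by the Hermitian curve. An argument on the Gram matrix of an
eigenbasis replaces the subgroup structure of $PGU(3,q)$. The original
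statement needs three corrections. We prove the corrected theorem for
all $q$ and all prime degrees, and show that each correction is
necessary.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A curve of genus $g$ over $k=\F_{q^2}$ is called {\em maximal} if it has
$q^2+1+2qg$ rational points, the most that the Hasse--Weil bound allows.
The basic example is the Hermitian curve $\cH$,
\begin{equation}\label{eq1.1}
Y^qZ+YZ^q-X^{q+1}=0\, ,
\end{equation}
a non-singular plane curve of genus $q(q-1)/2$ with $q^3+1$ rational
points. Maximality passes to every curve covered by $\cH$ over $k$
\cite[Prop.~6]{la}, so the quotients of $\cH$ supply many further
examples. Cossidente, Korchm\'aros and Torres \cite[Thm.~2.1]{ckt2}
listed the quotients by groups of prime order, with a plane equation and
the genus of each; see also \cite[Thm.~12.28]{hkt}. The aim of this note
is to prove their theorem by linear algebra.

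The proof in \cite{ckt2} starts from the determination of the maximal
subgroups of the unitary group by Mitchell \cite{m} and Hartley
\cite{har}. It then examines a Sylow subgroup for each prime, with a
count of conjugates for the characteristic and a separate analysis for
the prime $3$. Montanucci and Zini \cite[Lemma~2.2, Thm.~2.7]{mz} later
sorted all elements of $PGU(3,q)$ by their fixed points. This yields the
genera, but again rests on \cite{m} and \cite{har}, and uses a count of
triangles for the elements of Singer subgroups. Recently Ma and Wang
\cite{mw1} gave a procedure that computes a plane model of $\cH/G$ from
generators of any given group $G$; it is not meant to list the groups.

Our proof, in Section~\ref{s2}, uses no maximal, Sylow or Singer
subgroups. If a unitary matrix has three distinct eigenvalues, then in a
suitably scaled eigenbasis over the algebraic closure the Gram matrix of
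\eqref{eq1.1} is a permutation matrix. The permutation gives the
equation of $\cH$, its square gives the Frobenius map, and the indices
that it moves give the ramified points. The three cycle types account
for three cases of the theorem, and the prime $3$ plays no special role.
In the remaining cases the automorphism is triangular in the model
\eqref{eq1.1}. Section~\ref{s3}, which the proof does not need, shows
that the statement in \cite{ckt2} has to be corrected in three places.

Several ingredients are borrowed. The symmetry
$\lambda\mapsto\lambda^{-q}$ of the eigenvalues of a unitary matrix is
classical; see Wall \cite{w}. That the form determines the Frobenius map
is part of the theory of $q$-bic forms; see Cheng \cite[\S1]{ch}. The
invariant functions are adapted from \cite{ckt2}, the passage to rational
coordinates in case (V) follows the idea of \cite{ckt1}, and the wild
ramification is computed as by Garcia, Stichtenoth and Xing \cite{gsx}.

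We write $q=p^t$ with $p$ prime, and $K$ for an algebraic closure of $k$.
Curves are projective and geometrically irreducible, and are non-singular
except for plane models. A covering $\cH\to\cX$ over $k$ is
{\em Galois} if the extension $k(\cH)/k(\cX)$ is.

\section{Classification of the prime degree quotients}\label{s2}

Fix $\omega\in k$ with $\omega^{q-1}=-1$, and
$\theta\in\F_{q^6}\setminus k$. Put $\theta_i=\theta^{q^{2i}}$ for
$i=0,1,2$.

\begin{theorem}\label{thm2.1}
Let $\cH\to\cX$ be a Galois covering over $k$ of prime degree $d$, and
let $g$ be the genus of $\cX$. Then $d=p$ or $d$ divides
$(q^2-1)(q^2-q+1)$, and $\cX$ is $k$-isomorphic to the non-singular model
of one of the following plane curves.
\begin{enumerate}
\item[(I)] For $d=2\neq p$:
$$
y^q+y=x^{(q+1)/2}\, ,\qquad g=\frac{(q-1)^2}{4}\, .
$$
\item[(II)] For $d=p$:
\begin{align*}
&(1)\quad \sum_{i=1}^t y^{q/p^i}+\omega x^{q+1}=0\, ,
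  && g=\frac q2\Big(\frac qp-1\Big)\, ;\\
&(2)\quad y^q+y=\Big(\sum_{i=1}^t x^{q/p^i}\Big)^2\, ,\quad p\ge3\, ,
  && g=\frac{q(q-1)}{2p}\, .
\end{align*}
\item[(III)] For $d\ge3$ dividing $q-1$:
$$
y^q-yx^{2(q-1)/d}+\omega x^{(q-1)/d}=0\, ,\qquad g=\frac{q(q-1)}{2d}\, .
$$
\item[(IV)] For $d\ge3$ dividing $q+1$, and with $1\le r\le d-2$:
\begin{align*}
&(1)\quad y^q+y=x^{(q+1)/d}\, ,
  && g=\frac{q-1}2\Big(\frac{q+1}d-1\Big)\, ;\\
&(2)\quad x^{r(q+1)/d}+x^{(r+1)(q+1)/d}+y^{q+1}=0\, ,
  && g=\frac{(q+1)(q-2)}{2d}+1\, .
\end{align*}
\item[(V)] For $d\ge3$ dividing $q^2-q+1$:
$$
F(L_0,L_1,L_2)=0\, ,\qquad g=\frac12\Big(\frac{q^2-q+1}d-1\Big)\, .
$$
Here $L_i=x+\theta_iy+\theta_i^2$, and $F$ is the homogenization of the
polynomial
$$
f(x,y)=s(x^{q/d},y^{1/d},x^{1/d}y^{q/d})\, ,\qquad
s(X,Y,Z)=\prod_{\beta^d=1}(\beta X+\beta^qY+Z)\, .
$$
In particular, $f=0$ is a plane model of $\cX$ over $\F_{q^6}$.
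\end{enumerate}
\end{theorem}

\begin{remark}\label{rem2.2}
The degrees and the genera are those of \cite[Thm.~2.1]{ckt2}. The
equations differ from the ones printed there in three respects.

(a) In (IV)(2) only $r=1$ is listed. This suffices for $d\le5$, but not
in general. The curves with arbitrary $r$ are not new: Giulietti,
Hirschfeld, Korchm\'aros and Torres \cite{ghkt} studied them and found
non-isomorphic curves among them.

(b) In (III) the condition on $\omega$ is printed as $\omega^{q+1}=1$.

(c) In (V) the curve $f=0$ is given as a model over $k$, without the
linear change of coordinates.
\end{remark}

For $\xi,\eta\in K^3$ put
$$
B(\xi,\eta)=\xi_2\eta_3^q+\xi_3\eta_2^q-\xi_1\eta_1^q\, ,\qquad
\Phi(\xi)=(\xi_1^{q^2},\xi_2^{q^2},\xi_3^{q^2})\, .
$$
Then $\cH$ is the curve $B(\xi,\xi)=0$, the restriction of $B$ to $k^3$
is a non-degenerate Hermitian form, and the Frobenius map $\Phi$
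satisfies
\begin{equation}\label{eq2.1}
B(\Phi(\xi),\eta)=B(\eta,\xi)^q\, .
\end{equation}
We use three standard facts.
\begin{enumerate}
\item[(F1)] Every $k$-automorphism of $\cH$ is induced by a matrix in
$GL(3,k)$ that preserves $B$; see \cite[\S2]{gsx}.
\item[(F2)] Non-degenerate Hermitian spaces over $k$ of the same
dimension are isometric, and the isometries of such a space are
transitive on its non-zero isotropic vectors \cite[Chs.~7, 10]{ta}.
\item[(F3)] Let $\sigma$ be an automorphism of $\cH$ of prime order $d$.
Put $\delta=\sum_P\operatorname{ord}_P(\sigma(w_P)-w_P)$, where $P$ runs
over the fixed points and $w_P$ is a local parameter at $P$. For
$d\neq p$, this is the number of fixed points. By the formulas of Hurwitz
and Hilbert \cite[Thms.~3.4.13, 3.8.7]{sti}, the genus $g$ of
$\cH/\langle\sigma\rangle$ satisfies
\begin{equation}\label{eq2.2}
2dg=q(q-1)-(d-1)(\delta-2)\, .
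\end{equation}
\end{enumerate}

\begin{proposition}\label{prop2.3}
Let $\sigma$ be a $k$-automorphism of $\cH$ of prime order $d$. In
suitable coordinates $x=X/Z$, $y=Y/Z$, the equation $E=0$ of $\cH$ and
the map $\sigma$ are given by one of the following rows, where $\alpha$
is a primitive $d$-th root of unity.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{llll}
 & E & \sigma(x,y) & \\ \hline
{\rm (M1)} & y^q+y-x^{q+1} & (\alpha x,\,y) & d\mid q+1\\
{\rm (M2)} & y^q+y-x^{q+1} & (x+a,\,y+ax+b)\quad
   & d=p,\ \ b^q+b=a\in\{0,1\}\\
{\rm (M3)} & xy^q+x^qy+1 & (\alpha x,\,\alpha^{-1}y)
   & d\mid q-1,\ \ d\ge3\\
{\rm (M4)} & x^{q+1}+y^{q+1}+1\quad & (\alpha x,\,\alpha^{-r}y)
   & d\mid q+1,\ \ 1\le r\le d-2\\
{\rm (M5)} & xy^q+y+x^q & (\alpha x,\,\alpha^qy)
   & d\mid q^2-q+1,\ \ d\ge3
\end{array}
$$
In {\rm (M1)--(M4)} the coordinates are defined over $k$. In {\rm (M5)}
they satisfy
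\begin{equation}\label{eq2.3}
\Phi(X,Y,Z)=(Z^{q^2},X^{q^2},Y^{q^2})\, .
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ induce $\sigma$ as in (F1), so that $T^d$ is a scalar.

Suppose first that $d\neq p$. Then $K^3$ has a basis $e_1,e_2,e_3$ with
$Te_i=\lambda_ie_i$, and the $\lambda_i$ are not all equal. As $T$
preserves $B$,
\begin{equation}\label{eq2.4}
B(e_i,e_j)\neq0\quad\Longrightarrow\quad\lambda_i\lambda_j^q=1\, .
\end{equation}
The Gram determinant is non-zero, so there is a permutation $\tau$ with
$B(e_i,e_{\tau(i)})\neq0$ for all $i$. Hence
$\lambda_i=\lambda_{\tau(i)}^{-q}$.

{\em Two eigenvalues.} Say $\lambda_1\neq\lambda_2=\lambda_3$. The
bijection $\lambda\mapsto\lambda^{-q}$ permutes the eigenvalues and
preserves their multiplicities, so it fixes both of them. Thus
$\lambda_i^{q+1}=1$, and the two eigenspaces are defined over $k$. They
are orthogonal by \eqref{eq2.4}, hence non-degenerate. By (F2) they have
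bases over $k$ in which the form is $-X^{q+1}$ and $Y^qZ+YZ^q$
respectively. This is (M1), with $\alpha=\lambda_1/\lambda_3$.

{\em Three eigenvalues.} Now $\alpha=\lambda_1/\lambda_3$,
$\alpha'=\lambda_2/\lambda_3$ and $1$ are distinct $d$-th roots of unity,
so $d\ge3$. By \eqref{eq2.4}, $B(e_i,e_j)=0$ for $j\neq\tau(i)$. Replace
$e_i$ by $c_ie_i$, where
$$
c_i\,c_{\tau(i)}^q\,B(e_i,e_{\tau(i)})=1\qquad(i=1,2,3)\, .
$$
Such $c_i\in K^*$ exist: along a cycle of $\tau$ of length $\ell$,
successive substitution leaves a single equation
$c_i^{1-(-q)^\ell}=c$ with $c\in K^*$. In the new coordinates
$$
B(\xi,\eta)=\sum_i\xi_i\,\eta_{\tau(i)}^q\, ,\qquad
\Phi(\xi)_i=\xi_{\tau^2(i)}^{q^2}\, ,
$$
the second formula being \eqref{eq2.1} for $\eta=e_{\tau(i)}$. So the
basis lies in $k^3$ if $\tau^2=1$, and \eqref{eq2.3} holds if
$\tau=(123)$. The map $\sigma(x,y)=(\alpha x,\alpha'y)$ multiplies the
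three monomials of $E$ by a common factor. Up to renumbering there are
three possibilities.
\begin{itemize}
\item $\tau=(12)$. Then $\alpha\alpha'^q=\alpha^q\alpha'=1$, so
$\alpha'=\alpha^{-q}$ and $d\mid q^2-1$. As $\alpha'\neq\alpha$, the
prime $d$ does not divide $q+1$. Hence $d\mid q-1$, and we have (M3).
\item $\tau=1$. Then $\alpha^{q+1}=1$, and $\alpha'=\alpha^{-r}$ with
$r\not\equiv0,-1\pmod d$. This is (M4).
\item $\tau=(123)$. Then $\alpha\alpha'^q=\alpha'=\alpha^q$, so
$\alpha^{q^2-q+1}=1$. This is (M5).
\end{itemize}

Finally let $d=p$, so that $T$ has a single eigenvalue. One of the
$q^3+1$ rational points of $\cH$ is fixed by $\sigma$, and by (F2) we may
take it to be $(0:1:0)$ in \eqref{eq1.1}. Its tangent $Z=0$ is then
preserved too, so $\sigma(x,y)=(x+a,y+cx+b)$ with $a,b,c\in k$.
Substitution in \eqref{eq1.1} gives $c=a^q$ and $b^q+b=a^{q+1}$. If
$a\neq0$, we replace $(x,y)$ by $(x/a,y/a^{q+1})$. This gives (M2).
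\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
We have $\cX=\cH/\langle\sigma\rangle$ with $\sigma$ as in
Proposition~\ref{prop2.3}, and the assertion on $d$ follows. Note that
$E$ is absolutely irreducible, since it defines a non-singular projective
plane curve.

For (M1)--(M4) we give generators $z,v$ of $k(\cH)$ such that
$\sigma(v)=v$, and $\sigma(z)=\alpha z$ or $\sigma(z)=z+1$. Put $u=z^d$
or $u=z^p-z$ accordingly. Then $u$ is invariant and $z$ has degree at
most $d$ over $k(u,v)$, so $k(\cX)=k(u,v)$. For $d=p$ we also have
$\sum_{i=1}^tu^{q/p^i}=z^q-z$. In each case a polynomial identity in
$x,y$ gives the required equation between $u$ and $v$.

(I) and (IV)(1). In (M1) take $z=x$ and $v=y$. Then
$$
v^q+v-u^{(q+1)/d}=E\, .
$$

(II)(1). In (M2) let $a=0$. Then $b^q=-b\neq0$, so $b\omega\in\F_q^*$,
and there is $c\in k$ with $c^{q+1}=1/(b\omega)$. Take $z=y/b$ and
$v=cx$. Then
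$$
(z^q-z)+\omega v^{q+1}=-E/b\, .
$$

(II)(2). In (M2) let $a=1$. Here $p\ge3$, since $p=2$ would give
$\sigma^2(y)=y+1$. Put $\varepsilon=b-1/2$, so that
$\varepsilon^q=-\varepsilon$. Take $z=x+\varepsilon/2$ and
$v=x^2+2\varepsilon x+\varepsilon^2/2-2y$. Then
$\sigma(v)-v=1+2\varepsilon-2b=0$ and $z^q-z=x^q-x-\varepsilon$, whence
$$
v^q+v-(z^q-z)^2=-2E\, .
$$

(III). In (M3) take $z=x$ and $v=-\omega xy$. Then
$$
v^q-vu^{2(q-1)/d}+\omega u^{(q-1)/d}=\omega x^{q-1}E\, .
$$

(IV)(2). In (M4) take $z=x$ and $v=x^ry$. Then
$$
u^{r(q+1)/d}+u^{(r+1)(q+1)/d}+v^{q+1}=x^{r(q+1)}E\, .
$$

The five left-hand sides are irreducible in $K[z,v]$, and so in $K[u,v]$.
Indeed, in the first three cases $K[z,v]=K[x,y]$. In the last two,
$K[z^{\pm1},v]=K[x^{\pm1},y]$ and the left-hand side is not divisible
by $z$.

(V). In (M5) we first work over $K$. The extension $K(\cH)/K(x^d,y^d)$ is
Galois, and its automorphisms have the form
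\begin{equation}\label{eq2.5}
(x,y)\mapsto(\mu x,\nu y)\, ,\qquad\mu^d=\nu^d=1\, .
\end{equation}
Such a map preserves the curve $E=0$ only if $\nu=\mu^q$, that is, only
if it is a power of $\sigma$. Hence $K(\cX)=K(x^d,y^d)$.

For $\beta^d=1$ consider the polynomial
$E_\beta=\beta x^q+\beta^qy+xy^q$. Since $d\mid q^2-q+1$,
$$
E_\beta(\mu x,\nu y)=\mu\nu^q\,E_{\beta\gamma}(x,y)\, ,\qquad
\gamma=\mu^{q-1}\nu^{-q}\, .
$$
So the group of all substitutions \eqref{eq2.5} permutes the $E_\beta$
transitively up to scalars, and it fixes their product $s(x^q,y,xy^q)$.
This product is therefore a polynomial in $x^d,y^d$, which means that $f$
is a polynomial. Its coefficients lie in $\F_p$, because
$\beta\mapsto\beta^p$ permutes the factors. The $E_\beta$ are pairwise
non-proportional, and they are irreducible because $E_1=E$ is. If $h$ is
a non-constant factor of $f$, then the invariant polynomial $h(x^d,y^d)$
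is divisible by one $E_\beta$, hence by all of them. Thus $f$ is
absolutely irreducible, and
$$
\psi:(X:Y:Z)\mapsto(X^d:Y^d:Z^d)
$$
induces a birational map from $\cX$ onto the curve $F=0$.

By \eqref{eq2.3}, $\psi$ commutes with $\Phi$. So $\psi$ and the curve
$\psi(\cH)$ are defined over $k$ when written in a basis fixed by $\Phi$.
The Vandermonde vectors $(\theta_0^j,\theta_1^j,\theta_2^j)$, $j=0,1,2$,
form such a basis, and in it $\psi(\cH)$ has the affine equation
$F(L_0,L_1,L_2)=0$.

{\em The genus.} In (M1) the fixed points of $\sigma$ on $\cH$ are the
$q+1$ points with $X=0$. In (M3)--(M5) they are the vertices $e_i$ that
lie on $\cH$, namely those with $\tau(i)\neq i$. In (M2) the only fixed
point is $(0:1:0)$. There $x$ and $y$ have poles of orders $q$ and $q+1$,
so $x/y$ is a local parameter, and
$$
\sigma\Big(\frac xy\Big)-\frac xy=\frac{ay-ax^2-bx}{y\,(y+ax+b)}\, .
$$
The denominator has a pole of order $2q+2$. The numerator has a pole of
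order $q$ if $a=0$, and of order $2q$ if $a=1$. Altogether we find
$$
\begin{array}{c|cccccc}
\text{case} & \text{(I), (IV)(1)} & \text{(II)(1)} & \text{(II)(2)}
 & \text{(III)} & \text{(IV)(2)} & \text{(V)}\\ \hline
\delta & q+1 & q+2 & 2 & 2 & 0 & 3
\end{array}
$$
and \eqref{eq2.2} gives the stated values of $g$.
\end{proof}

\begin{remark}\label{rem2.4}
Every curve in Theorem~\ref{thm2.1} occurs, and so is maximal. Indeed,
the forms behind (M1)--(M4) are Hermitian on $k^3$. The form behind (M5)
satisfies \eqref{eq2.1} for the map \eqref{eq2.3}, so it is Hermitian on
the $k$-span of the Vandermonde basis. By (F2) each of them defines
$\cH$. Moreover, each listed $\sigma$ preserves $E=0$ and commutes with
$\Phi$ on the projective plane. In (M2) one takes $(a,b)=(0,\omega)$ or,
for odd $p$, $(a,b)=(1,1/2)$.
\end{remark}

\section{On the three corrections}\label{s3}

We take the points of Remark~\ref{rem2.2} in order.

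\begin{proposition}\label{prop3.1}
If $d\le5$, one may take $r=1$ in {\rm (IV)(2)}. If $q=16$ and $d=17$,
the curve {\rm (IV)(2)} with $r=2$ is not isomorphic, even over $K$, to
any curve listed for these $q$ and $d$ in \cite[Thm.~2.1]{ckt2}.
\end{proposition}

\begin{proof}
Any three distinct residues modulo $3$ or $5$ form an arithmetic
progression in some order. This applies to the exponents $1,-r,0$ of
$\alpha$ in (M4), so a permutation of $X,Y,Z$ and a new choice of
$\alpha$ give $r=1$.

For $q=16$ and $d=17$ only case (IV) applies. The curve (IV)(1) has genus
$0$, while the curves
$$
x+x^2+y^{17}=0\quad(r=1)\, ,\qquad x^2+x^3+y^{17}=0\quad(r=2)
$$
have genus $8$. The function $y$ has degree $2$ on the first and degree
$3$ on the second. A function field containing functions of degrees $2$
and $3$ is generated by them, so its genus is at most $(2-1)(3-1)=2$ by
Riemann's inequality \cite[Cor.~3.11.4]{sti}. Hence the two curves are
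not isomorphic.
\end{proof}

The other two points concern twists. The following lemma is known; we
reproduce the argument of \cite[Lemma~2.2]{mw2}.

\begin{lemma}\label{lemma3.2}
A $K$-isomorphism between maximal curves over $k$ of genus at least $2$
commutes with their Frobenius maps, and so is defined over $k$.
\end{lemma}

\begin{proof}
Identify the two curves over $K$, and let $\phi,\phi'$ be the two
Frobenius maps. On a maximal curve the class of the divisor $qP+\phi(P)$
does not depend on the point $P$ \cite[Cor.~1.2]{fgt}, and the same holds
for $\phi'$. Hence $\phi(P)+\phi'(Q)\sim\phi'(P)+\phi(Q)$ for all $P,Q$.
Fix $Q$. As the genus is at least $2$, the left-hand side does not move
in a pencil for general $P$. The two divisors are then equal, so
$\phi(P)=\phi'(P)$ for general $P$.
\end{proof}

\begin{proposition}\label{prop3.3}
\begin{enumerate}
\item The curve obtained from {\rm (III)} on replacing $\omega$ by
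$\omega'\in k^*$ is maximal only if $\omega'^{\,q-1}=-1$. In particular,
for odd $q$ the value $\omega'=1$, which \cite{ckt2} allows, does not
give a quotient of $\cH$ over $k$.
\item If $g\ge2$ in {\rm (V)}, as happens for $q=5$ and $d=3$, then the
non-singular model over $k$ of $f(x,y)=0$ is not maximal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $c\in K$ with $c^{q+1}=\omega'/\omega$. The map
$(x,y)\mapsto(c^dx,c^2y)$ carries the curve (III), whose genus is at
least $q/2\ge2$, onto the new curve. If the latter is maximal, then
$c^d,c^2\in k$ by Lemma~\ref{lemma3.2}. As $d$ is odd, $c\in k$. Hence
$\omega'/\omega\in\F_q^*$.

(2) Let $\cC$ be that model. Over $K$, both $\cC$ and $\cX$ are the
normalization of $F=0$. The Frobenius map of $\cC$ raises each coordinate
to the power $q^2$, while that of $\cX$ is \eqref{eq2.3}. They differ by
a cyclic shift of the coordinates, which fixes at most three points of
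the plane. Since $\cX$ is maximal, Lemma~\ref{lemma3.2} shows that $\cC$
is not.
\end{proof}

\end{document}
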